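\documentclass{amsart}

\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=400pt,heightrounded]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title[Iterated crossed products and the Drinfeld double]{Infinite iterated crossed products and the Drinfeld double: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
De and Kodiyalam proved that an inclusion of infinite iterated crossed products built from a finite-dimensional Hopf algebra is a crossed product by the Drinfeld double, and by no other finite-dimensional Hopf algebra. We give a short proof that uses neither integrals nor the basic construction.
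\end{abstract}
\maketitle

\section{Introduction}

This note concerns a theorem that De and Kodiyalam \cite{DeKdy2015} found while studying asymptotic inclusions of Kac algebra subfactors. Informally, it says the following. Let $H$ be a finite-dimensional Hopf algebra over any field, let $B = \cdots \rtimes H \rtimes H^* \rtimes H \rtimes \cdots$, and let $A$ be the subalgebra obtained by leaving out two adjacent factors $H^*$ and $H$. Then $B$ is the crossed product of $A$ by an outer action of $D(H)^{cop}$, where $D(H)$ is the Drinfeld double, and the inclusion $A \subseteq B$ determines this Hopf algebra.

We reprove the theorem in full generality. The proof in \cite{DeKdy2015}, which is the only earlier one that we know, has three parts, and we replace each of them.
\begin{itemize}
\item \emph{Uniqueness} is proved there by performing the basic construction twice, identifying the resulting tower by a duality theorem, computing three relative commutants, and recovering the counits and the pairing with the help of integrals. Here the isomorphism between two candidate Hopf algebras is read off from one commutation identity (Theorem \ref{unique}).
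\item \emph{Existence} rests there on an explicit inverse for a linear operator on $H^* \otimes H \otimes H^* \otimes H$, whose long verification is omitted. Here we first produce an algebra map $A \rtimes D(H)^{cop} \to B$. On each finite truncation it is onto because its image contains the generators, and so it is bijective by dimension.
\item \emph{Outerness} is deduced there from integrals, the Fourier transform and an anti-automorphism of $B$. Here we apply the counit to a defining relation of $B$ (Proposition \ref{irreducible}).
\end{itemize}

Several ingredients are borrowed. The map from the double to $B$, and the idea of using its adjoint action, come from \cite{DeKdy2015}. The factorised form of that map appears in \cite{DeKdy2016}, and a related embedding is due to Kashaev \cite{Ksh1996}. For $C^*$-Hopf algebras, Nill and Szlach\'anyi \cite{NllSzl1997} had earlier described $B$ by generators and relations, computed commutants in it, and obtained the double as a cosymmetry of $B$. Our uniqueness argument uses a standard device from the theory of inner actions, namely that two maps implementing the same action differ by a map into a centraliser (see \cite[Chapter 6]{Mnt1993}). Its closest relative is the computation by Bhattacharjee, Chirvasitu and Goswami \cite[\S 4.1]{BhtChrGsw2021} of the quantum Galois group of an outer crossed product, which shows that the dual action is universal; equation \eqref{factor} below is a coaction version of that property. None of the results mentioned in this paragraph is assumed in our proofs.

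\section{Iterated crossed products}

Fix a field $k$ and a finite-dimensional Hopf algebra $H$ over $k$. Algebras, subalgebras and algebra maps are unital. We write $\Delta(x) = x_1 \otimes x_2$, and $Sx_1$ means $S(x_1)$. The background we need is found in \cite{Mjd2002,Mnt1993}: the standard constructions recalled below, and the bijectivity of the antipode of $H$.

An action $\alpha$ of a Hopf algebra $K$ on an algebra $A$ is a left module structure such that $\alpha_x(1) = \epsilon(x)1$ and $\alpha_x(ab) = \alpha_{x_1}(a)\alpha_{x_2}(b)$. The crossed product $A \rtimes K$ is $A \otimes K$ with the product $(a \rtimes x)(b \rtimes y) = a\alpha_{x_1}(b) \rtimes x_2y$. We regard $A$ and $K$ as subalgebras of it. For $a \in A$ and $x \in K$ we then have
\begin{equation}\label{smash}
xa = \alpha_{x_1}(a)\,x_2, \qquad x_1\,a\,Sx_2 = \alpha_x(a), \qquad a\,Sx = Sx_1\,\alpha_{x_2}(a),
\end{equation}
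each identity following from the one before by the antipode axiom. An inclusion $A \subseteq B$ is \emph{irreducible} if the centraliser of $A$ in $B$ is $k1$, and $\alpha$ is \emph{outer} if $A \subseteq A \rtimes K$ is irreducible.

Put $H^i = H^*$ for even $i$ and $H^i = H$ for odd $i$, and let $\langle\,\cdot\,,\cdot\,\rangle$ be the evaluation pairing of $H^i$ with $H^{i+1}$. Set $H^{[i,i-1]} = k$, $H^{[i,i]} = H^i$, and $H^{[i,j]} = H^{[i,j-1]} \rtimes H^j$ for $j > i$, where $v \in H^j$ acts on the last tensor factor $H^{j-1}$ by $u \mapsto \langle u_2,v\rangle u_1$. Let $B$ be the direct limit of the $H^{[i,j]}$ under the inclusions that insert units. We view all the $H^i$ and $H^{[i,j]}$ as subalgebras of $B$. Written out, the definition says:
\begin{enumerate}
\item[(B1)] multiplication $H^i \otimes H^{i+1} \otimes \cdots \otimes H^j \to H^{[i,j]}$ is bijective;
\item[(B2)] $H^i$ commutes with $H^j$ if $|i-j| \geq 2$;
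\item[(B3)] $vu = \langle u_2,v_1\rangle\, u_1v_2$ for $u \in H^i$ and $v \in H^{i+1}$.
\end{enumerate}
For $u \in H^i$ and $v \in H^{i+1}$ we also have
\begin{equation}\label{neighbours}
v_1\,u\,Sv_2 = \langle u_2,v\rangle\, u_1, \qquad
u\,Sv = \langle u_2,v_2\rangle\, Sv_1\,u_1, \qquad
Su_1\,v\,u_2 = \langle u,v_1\rangle\, v_2 .
\end{equation}
The first two identities are cases of \eqref{smash}, and the third is obtained by applying (B3) to $vu_2$.

\begin{definition}[\cite{DeKdy2015}]
The derived pair of $H$ is the inclusion $A \subseteq B$, where $A$ is generated by the $H^i$ with $i \neq 0,1$.
\end{definition}

\begin{proposition}\label{irreducible}
The derived pair of $H$ is irreducible.
\end{proposition}

\begin{proof}
If $u \in H^i$ and $v \in H^{i+1}$ commute, then $u \otimes v = \langle u_2,v_1\rangle\, u_1 \otimes v_2$ by (B1) and (B3). Applying $\epsilon \otimes \epsilon$ gives $\langle u,v\rangle = \epsilon(u)\epsilon(v)$. As the pairing is non-degenerate, an element of $H^i$ that commutes with all of $H^{i-1}$, or with all of $H^{i+1}$, is therefore a scalar.

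Now let $b \in H^{[i,j]}$, with $i \leq j$, commute with $H^{i-1}$. Write $b = \sum_r v^rc^r$, where $v^r \in H^i$ and $(c^r)$ is a basis of $H^{[i+1,j]}$. The $c^r$ commute with $H^{i-1}$ by (B2), hence so do the $v^r$ by (B1). Thus the $v^r$ are scalars and $b \in H^{[i+1,j]}$. Likewise, if $b$ commutes with $H^{j+1}$, then expanding it along a basis of $H^{[i,j-1]}$ shows that $b \in H^{[i,j-1]}$.

Finally, let $b$ centralise $A$, and choose $n \geq 1$ with $b \in H^{[-n,n]}$. Commutation with $H^{-n-1},\dots,H^{-1}$ in turn puts $b$ in $H^{[1,n]}$. Commutation with $H^{n+1},\dots,H^2$ in turn then puts it in $H^{[1,0]} = k$.
\end{proof}

\section{The Drinfeld double}

We use the conventions of \cite{DeKdy2015,Mjd2002}. The double $D(H)$ is the Hopf algebra $H^* \otimes H$ with
\begin{align*}
(f \otimes x)(g \otimes y) &= g_1(Sx_1)\,g_3(x_3)\; g_2f \otimes x_2y,\\
\Delta(f \otimes x) &= (f_1 \otimes x_1) \otimes (f_2 \otimes x_2).
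\end{align*}
Let $L = D(H)^{cop}$, which is the same algebra with the opposite comultiplication. In $L$ we have $f \otimes x = (f \otimes 1)(\epsilon \otimes x)$, and the subspaces $H^* \otimes 1$ and $\epsilon \otimes H$ are copies of the Hopf algebras $(H^*)^{op,cop}$ and $H^{cop}$. Hence the antipode of $L$ satisfies
\begin{equation}\label{antipode}
S_L(f \otimes 1) = Sf \otimes 1, \qquad S_L(\epsilon \otimes x) = \epsilon \otimes S^{-1}x.
\end{equation}

The next lemma, a form of which is in \cite{DeKdy2015}, is needed only for Corollary \ref{cor}.

\begin{lemma}\label{cop}
The map $S \otimes \id : D(H) \to D(H^{cop})^{cop}$ is an isomorphism of Hopf algebras.
\end{lemma}

\begin{proof}
The Hopf algebra $H^{cop}$ has antipode $S^{-1}$ and dual $(H^*)^{op}$. So, in terms of the operations of $H$ and $H^*$, we have in $D(H^{cop})^{cop}$
\begin{align*}
(Sf \otimes x)(Sg \otimes y) &= (Sg_3)(S^{-1}x_3)\,(Sg_1)(x_1)\; Sf\,Sg_2 \otimes x_2y\\
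&= g_1(Sx_1)\,g_3(x_3)\; S(g_2f) \otimes x_2y
\end{align*}
and $\Delta(Sf \otimes x) = (Sf_1 \otimes x_1) \otimes (Sf_2 \otimes x_2)$.
\end{proof}

\section{Crossed products and recognition}

The Hopf algebras in this section may have any dimension. A crossed product $B = A \rtimes K$ carries the dual coaction
$$
\rho_K : B \to B \otimes K, \qquad \rho_K(ax) = ax_1 \otimes x_2 \qquad (a \in A,\ x \in K).
$$
This is an algebra map with $(\rho_K \otimes \id)\rho_K = (\id \otimes \Delta)\rho_K$ and $(\id \otimes \epsilon)\rho_K = \id$. We identify $B$ with $B \otimes 1 \subseteq B \otimes K$, so that $\rho_K(a) = a$ for $a \in A$.

\begin{theorem}\label{unique}
Let $A \subseteq B$ be an irreducible inclusion of algebras. If $B = A \rtimes J$ and $B = A \rtimes K$ for actions of Hopf algebras $J$ and $K$ on $A$, then $J \cong K$ as Hopf algebras.
\end{theorem}

\begin{proof}
Let $\alpha$ be the action of $J$. For $x \in J$, the element $Sx_1\,\rho_K(x_2)$ of $B \otimes K$ commutes with every $a \in A$, since by \eqref{smash}
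$$
a\,Sx_1\,\rho_K(x_2) = Sx_1\,\rho_K\big(\alpha_{x_2}(a)\,x_3\big) = Sx_1\,\rho_K(x_2a) = Sx_1\,\rho_K(x_2)\,a.
$$
By irreducibility its coefficients along a basis of $K$ are scalars. It therefore equals $1 \otimes \phi(x)$ for a linear map $\phi : J \to K$. Hence $\rho_K(x) = x_1\,Sx_2\,\rho_K(x_3) = x_1 \otimes \phi(x_2)$. Since both coactions are left $A$-linear, this says that
\begin{equation}\label{factor}
\rho_K = (\id \otimes \phi)\rho_J .
\end{equation}

In particular $\rho_K(J) \subseteq J \otimes K$, and $\phi = (\epsilon \otimes \id)\rho_K|_J$ is an algebra map. On $x \in J$, the two coaction identities for $\rho_K$ read
$$
x_1 \otimes \phi(x_2) \otimes \phi(x_3) = x_1 \otimes \Delta\phi(x_2), \qquad x_1\,\epsilon(\phi(x_2)) = x.
$$
Applying the counit of $J$ shows that $\phi$ is a coalgebra map, and so a map of Hopf algebras.

Interchanging $J$ and $K$ gives $\psi : K \to J$ with $\rho_J = (\id \otimes \psi)\rho_K$. Together with \eqref{factor}, this yields $x_1 \otimes x_2 = x_1 \otimes \psi\phi(x_2)$ for $x \in J$. Thus $\psi\phi = \id$, and by symmetry $\phi\psi = \id$.
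\end{proof}

\section{The main theorem}

From now on $A \subseteq B$ is the derived pair of $H$. The following is the main theorem of \cite{DeKdy2015}, except that $K$ is not required to be finite-dimensional.

\begin{theorem}\label{main}
There is an outer action of $L = D(H)^{cop}$ on $A$ such that $B \cong A \rtimes L$ by an isomorphism that is the identity on $A$. If also $B \cong A \rtimes K$ by such an isomorphism, for some action of a Hopf algebra $K$ on $A$, then $K \cong L$ as Hopf algebras.
\end{theorem}

Only existence remains to be proved, and the idea is as follows. The two missing factors $H^0$ and $H^1$ each preserve $A$ under conjugation, and with $A$ they generate $B$. Moving $H^1$ past $H^0$ produces one pairing, whereas the product of the double contains two. So we replace $H^0$ by a diagonal copy of $H^*$ in $H^2H^0$, and moving $H^1$ past $H^2$ supplies the second pairing. Since $H^2 \subseteq A$, the replacement spoils neither the stability of $A$ nor the generation of $B$.

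When the position matters, we write $z^{(i)}$ for an element $z$ of $H$ or $H^*$ placed in $H^i$. Define
$$
\delta : H^* \to B, \qquad \delta(f) = f_1^{(2)}f_2^{(0)} .
$$
This is an algebra map because $H^0$ and $H^2$ commute.

\begin{lemma}\label{hom}
The map $\theta : L \to B$ given by $\theta(f \otimes x) = \delta(Sf)\,x^{(1)}$ is an algebra map.
\end{lemma}

\begin{proof}
It is clearly unital. By (B3) and then the second identity of \eqref{neighbours},
\begin{align*}
x^{(1)}\delta(Sg) &= x^{(1)}\,(Sg_1)^{(0)}\,(Sg_2)^{(2)}\\
&= g_1(Sx_1)\;(Sg_2)^{(0)}\,x_2^{(1)}\,(Sg_3)^{(2)}\\
&= g_1(Sx_1)\,g_4(x_3)\;(Sg_2)^{(0)}\,(Sg_3)^{(2)}\,x_2^{(1)}\\
&= g_1(Sx_1)\,g_3(x_3)\;\delta(Sg_2)\,x_2^{(1)} .
\end{align*}
Multiply by $\delta(Sf)$ on the left and by $y^{(1)}$ on the right. Since $Sf\,Sg_2 = S(g_2f)$, the result is $\theta(f \otimes x)\,\theta(g \otimes y) = \theta\big((f \otimes x)(g \otimes y)\big)$.
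\end{proof}

Like any algebra map out of a Hopf algebra, $\theta$ defines an adjoint action $\gamma$ of $L$ on $B$, with
\begin{equation}\label{adjoint}
\gamma_l(b) = \theta(l_1)\,b\,\theta(S_Ll_2), \qquad \theta(l)\,b = \gamma_{l_1}(b)\,\theta(l_2).
\end{equation}
For $n \geq 2$ consider the subalgebras
$$
A_n = H^{[-n,-1]}H^{[2,n]} \subseteq B_n = H^{[-n,n]} .
$$
They increase with $n$, and their unions are $A$ and $B$.

\begin{lemma}\label{stable}
Each $A_n$ is stable under $\gamma$.
\end{lemma}

\begin{proof}
For $f \in H^*$, $x \in H$ and $b \in B$, put
$$
\ad^i_f(b) = f_1^{(i)}\,b\,(Sf_2)^{(i)} \quad (i = 0,2), \qquad \ad^1_x(b) = (Sx_1)^{(1)}\,b\,x_2^{(1)} .
$$
These operators preserve $A_n$. For $i = 2$ this holds because $H^2 \subseteq A_n$. For $i = 0,1$, the rule $\ad^i_z(bc) = \ad^i_{z_1}(b)\,\ad^i_{z_2}(c)$ reduces the claim to the factors $H^j$ that generate $A_n$. If $|i-j| \geq 2$, then $\ad^i_z$ acts on $H^j$ as the scalar $\epsilon(z)$. This leaves $\ad^0$ on $H^{-1}$ and $\ad^1$ on $H^2$, and these factors are preserved by the first and third identities of \eqref{neighbours}.

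By \eqref{antipode}, and because the comultiplication of $L$ is the opposite one,
\begin{align*}
\gamma_{\epsilon \otimes Sx}(b) &= (Sx_1)^{(1)}\,b\,x_2^{(1)} = \ad^1_x(b),\\
\gamma_{S^{-1}f \otimes 1}(b) &= \delta(f_1)\,b\,\delta(Sf_2) = f_1^{(2)}f_2^{(0)}\,b\,(Sf_3)^{(0)}(Sf_4)^{(2)} = \ad^2_{f_1}\big(\ad^0_{f_2}(b)\big).
\end{align*}
The lemma follows, since the elements $\epsilon \otimes Sx$ and $S^{-1}f \otimes 1$ generate $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{stable}, $\gamma$ restricts to an action on each $A_n$ and hence on $A$. By Lemma \ref{hom} and \eqref{adjoint},
$$
\Theta : A \rtimes L \to B, \qquad \Theta(a \rtimes l) = a\,\theta(l),
$$
is an algebra map, and it is the identity on $A$. The image of $A_n \rtimes L$ is a subalgebra of $B_n$ containing $A_n$, $H^1$ and $\delta(H^*)$. It also contains $H^0$, because
$$
f^{(0)} = (Sf_1)^{(2)}\,\delta(f_2).
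$$
So it is all of $B_n$. By (B1), both $A_n \rtimes L$ and $B_n$ have dimension $(\dim H)^{2n+1}$. Thus $\Theta$ maps $A_n \rtimes L$ bijectively onto $B_n$ for every $n \geq 2$, and is an isomorphism.

The action is outer by Proposition \ref{irreducible}. The same proposition allows us to apply Theorem \ref{unique}, which gives $K \cong L$.
\end{proof}

Applying Theorem \ref{main} to $H^{cop}$ and using Lemma \ref{cop} gives the statement for $D(H)$ itself.

\begin{corollary}\label{cor}
The derived pair of $H^{cop}$ is a crossed product inclusion for an outer action of $D(H)$. Every Hopf algebra for which it is a crossed product inclusion is isomorphic to $D(H)$.
\end{corollary}

\begin{remark}
The proof shows that the crossed product decomposition is already present in the finite truncations: $B_n \cong A_n \rtimes L$ for all $n \geq 2$. The passage to infinitely many factors is used only in Proposition \ref{irreducible}, to obtain outerness and through it uniqueness.
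\end{remark}

\end{document}
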